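\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Unified ghost and quadratic-flux-minimizing tori at arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghost tori and quadratic-flux-minimizing (QFMin) tori are two substitutes for the invariant tori lost when a $1\frac12$ degree-of-freedom Hamiltonian system is perturbed. Dewar, Hudson and Gibson asked whether a change of angle makes the two coincide at arbitrary nonlinearity, and whether tori so unified have irrational limits whose quadratic flux detects breakup. Both questions are answered for $H=I^2/2+V(\theta,t)$. For generic $V$, however small, a $C^1$ reconciling angle exists at most for a discrete, nowhere dense set of rotation numbers. However, the reconciliation conditions are equivalent to a first-order system in which the new angle does not appear, and this system has \emph{continuous} solutions for every $V$ and every rotation number. The resulting tori are nested, fill phase space and contain the Mather sets. Their quadratic flux varies continuously, and at an irrational rotation number it vanishes exactly when an invariant torus exists.
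\end{abstract}

\end{frontmatter}

\section{Introduction}

The field lines of a nonaxisymmetric toroidal magnetic field, and the motion of a particle in several waves, are described by Hamiltonians with one degree of freedom and periodic time dependence. Some rotational invariant tori of such a system may survive perturbation, while others give way to island chains and cantori. To build coordinates adapted to transport, one would like to replace each missing torus by an almost-invariant one.

Two replacements have been studied extensively. Ghost tori \cite{Gole} are swept out by the gradient flow of the action. QFMin tori \cite{DM} are defined by the variational principle for the square of the flux density. Dewar, Hudson and Gibson \cite{DHG12} gave Lagrangian and Hamiltonian formulations of both and left several questions open. The first two are:
\begin{enumerate}
\item Can a change of coordinates make the two constructions agree, at rational rotation number, however strong the nonlinearity?
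\item Do such unified tori converge at irrational rotation numbers, before and after breakup, so that the quadratic flux can replace Greene's residue as a test for invariant tori?
\end{enumerate}
A suitable change of angle has been constructed formally, to low order in the perturbation \cite{HD09,DHG10}. The exact problem was formulated in Ref.~\cite{DHG13} under the name \emph{reconciliation}. That paper reports numerical success for the standard map at moderate nonlinearity, and leaves strong nonlinearity undecided.

We treat the Hamiltonians
\begin{equation}\label{H}
H(I,\theta,t)=\tfrac12I^2+V(\theta,t),\qquad V\in C^\infty(\T),\quad \T=(\R/2\pi\mathbb Z)^2,
\end{equation}
with no restriction on the size of $V$. This class contains all the examples of Ref.~\cite{DHG12}. The answer to the first question, in the formulation of Ref.~\cite{DHG13}, is negative even arbitrarily close to integrability (Theorem~\ref{thm:no}). When the reconciliation conditions are instead understood in a weak sense, both answers are positive (Theorem~\ref{thm:yes}).

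Other ordered families of barriers are known. For twist maps there are the ghost circles \cite{Gole,MM}, and the weak KAM pseudographs \cite{AZ}, which in general contain vertical segments. Mather's $\Delta W$ \cite{Mather86} is an established flux-type test for invariant circles. These constructions do not address the reconciliation conditions.

Our construction starts from Evans' exponential approximation in weak KAM theory \cite{Evans}. S\'anchez Morgado \cite{SM} treated its time-periodic version, obtaining smooth minimizers and Lipschitz limits that solve an Aronsson equation in the viscosity sense. For the dynamics of such limits see Refs.~\cite{Yu,TY}. What we add is the connection with reconciliation, the nesting of the tori, and an exact formula for their quadratic flux.

Sec.~\ref{sec:rec} gives the Lagrangian and Hamiltonian forms of the reconciliation problem, and Sec.~\ref{sec:no} finds the obstruction to solving it smoothly. Sec.~\ref{sec:smooth} constructs foliations by smooth, approximately reconciled tori. Their limit is taken in Sec.~\ref{sec:yes}.

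\section{Pseudo-orbits and reconciliation}\label{sec:rec}

\subsection{Orbits and Jacobi fields}

The Lagrangian is $L=\dot\theta^2/2-V$. We write $\iint$ for integration over $\T$ and $\|\cdot\|_r$ for the $L^r(\T)$ norm, and fix $\Lambda>0$ with $|V_{\theta\theta}|\le\Lambda$.

An \emph{orbit} is a solution $x:\R\to\R$ of $x''+V_\theta(x,t)=0$. A \emph{Jacobi field} along it is a solution of $y''+Qy=0$, where $Q(t)=V_{\theta\theta}(x(t),t)$. The \emph{translates} of a path are the paths $x(t+2\pi j)-2\pi m$ with $j,m\in\mathbb Z$. A path is \emph{$(p,q)$-periodic} if $x(t+2\pi q)=x(t)+2\pi p$, where $p$ and $q\ge1$ are always coprime.

An orbit is \emph{ordered} if each translate either equals it or never meets it. An ordered orbit has a rotation number $\omega$, and
\begin{equation}\label{order}
|x(t+2\pi j)-x(t)-2\pi j\omega|\le2\pi .
\end{equation}
Hence its velocity is bounded in terms of $\omega$ and $V$. Limits of ordered orbits are ordered, since distinct orbits cannot be tangent.

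The difference $d$ of two orbits solves $d''+\tilde Qd=0$, where $\tilde Q$ is the mean of $V_{\theta\theta}$ between them. If $d$ has no zero, then $g=d'/d$ solves $g'=-\tilde Q-g^2$ for all time. To avoid blow-up it must satisfy
\begin{equation}\label{ric}
|d'|\le\sqrt\Lambda\,|d| .
\end{equation}
Taking a limit of $d_n/d_n(0)$ gives a fact we use repeatedly:
\begin{quote}
(P) If two sequences of orbits converge to the same orbit $x$, and corresponding members never meet, then $x$ has a positive Jacobi field.
\end{quote}

\subsection{Reconciled tori---Lagrangian approach}

\begin{definition}[$(p,q)$-torus]
A \emph{$(p,q)$-torus} is a family of $(p,q)$-periodic pseudo-orbits $\theta=\vartheta(s,t)$, $s\in\R$, that fills the $\theta,t$ plane and contains the translates of its members. We require that $\vartheta,\vartheta_s,\vartheta_t,\vartheta_{tt}$ be continuous and that $\vartheta_s>0$. In phase space the torus is the graph $I=\rho(\theta,t)$, where $\rho(\vartheta,t)=\vartheta_t$.
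\end{definition}

The action gradient is
\[
E\equiv\frac{\delta S}{\delta\theta}=-\vartheta_{tt}-V_\theta(\vartheta,t),
\]
and the quadratic flux is $\varphi_2=\frac12\iint E^2$. A \emph{change of angle} is a $C^1$ function $\theta(\Theta,t)$ with $\theta_\Theta>0$ and $\theta-\Theta$ doubly periodic. In the new angle the pseudo-orbits are $\Theta(s,t)$, and the action gradient is $\delta S/\delta\Theta=\theta_\Theta E$.

\begin{definition}[Reconciled torus \cite{DHG13}]
A $(p,q)$-torus is \emph{reconciled} if, for some change of angle,
\begin{itemize}
\item[(Q)] $\delta S/\delta\Theta$ is constant on each pseudo-orbit;
\item[(G)] on each pseudo-orbit that is not an orbit, $\Theta_s$ is a $t$-independent multiple of $\delta S/\delta\Theta$.
\end{itemize}
\end{definition}

Condition (Q) is the QFMin Euler--Lagrange equation, and (G) says that the family follows the ghost flow. Together they make $\vartheta_sE=\Theta_s\,\delta S/\delta\Theta$ independent of $t$:
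\begin{equation}\label{R}
\vartheta_sE=\nu(s).
\end{equation}
The action $W(s)$ of the pseudo-orbit $\vartheta(s,\cdot)$ then satisfies
\begin{equation}\label{W}
W'(s)=\int_0^{2\pi q}\vartheta_sE\,\d t=2\pi q\,\nu(s).
\end{equation}

\subsection{Unified tori---Hamiltonian approach}

As a function on the torus, $-E=\rho_t+(\frac12\rho^2+V)_\theta$. This allows both the new angle and the individual pseudo-orbits to be eliminated.

\begin{proposition}\label{prop:equiv}
A smooth $(p,q)$-torus is reconciled if and only if there is a smooth function $K$ on $\T$ with
\begin{equation}\label{U}
\rho_t+(\tfrac12\rho^2+V)_\theta=K_\theta,\qquad K_t+\rho K_\theta=0 .
\end{equation}
\end{proposition}

\begin{proof}
For a reconciled torus set $K(\vartheta(s,t),t)=-W(s)/2\pi q$. Translates have equal action, so $K$ is defined on $\T$. It is constant on pseudo-orbits, and $K_\theta=-E$ by Eqs.~\eqref{R} and \eqref{W}.

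Conversely, assume Eqs.~\eqref{U} and put $\omega=p/q$. Relabel each pseudo-orbit by the time average of $\vartheta-\omega t$, again calling the label $s$. The translation by $(j,m)$ adds $2\pi(j\omega-m)$ to $s$, so $\Theta=s+\omega t$ defines a change of angle. Since $K$ depends only on $s$, we have $\delta S/\delta\Theta=-\d K/\d s$ and $\Theta_s=1$. These give (Q) and (G).
\end{proof}

Equations~\eqref{U} make no reference to the rationality of the rotation number, and they need little regularity.

\begin{definition}[Unified torus]
The graph of a continuous function $\rho$ on $\T$ is a \emph{unified torus} if Eqs.~\eqref{U} hold in the sense of distributions for some continuous $K\in H^1(\T)$. Its quadratic flux is $\varphi_2=\frac12\|K_\theta\|_2^2$. Its \emph{class} $c$ is the $\theta$-average of $\rho$, which is independent of $t$.
\end{definition}

We normalize $K$ by $\iint K=\iint H(\rho,\theta,t)$, so that Eqs.~\eqref{U} determine it uniquely from $\rho$. The form $\rho\,\d\theta+(K-H)\,\d t$ is closed. Hence there is $G\in C^1(\T)$ with
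\begin{equation}\label{G}
\rho=c+G_\theta,\qquad K=G_t+\tfrac12\rho^2+V .
\end{equation}
For every velocity $v$ these relations give
\begin{equation}\label{square}
L(\theta,v,t)-cv-(G_t+vG_\theta)+K=\tfrac12(v-\rho)^2 .
\end{equation}

\begin{remark}[Pendulum]
If $V=V(\theta)$, then $K=\max(V,e)$ and $\rho=\pm\sqrt{2(K-V)}$ define unified tori for every $e\ge\min V$. For $e=\min V$ this is the reconciled torus $I=0$, and for $e\ge\max V$ it is invariant. For intermediate $e$ it crosses the island along part of a librational curve, and is generally not Lipschitz.
\end{remark}

\begin{remark}[Aronsson equation]
In terms of $G$, the second of Eqs.~\eqref{U} is the Aronsson equation of the $L^\infty$ variational problem for $G_t+H$. Equation~\eqref{R}, written as $\vartheta_s=\nu/E$, is an analogue of inverse mean curvature flow. For planar $\infty$-harmonic functions the corresponding link is due to R.~Moser \cite{Moser} and has been developed by Xu \cite{Xu}.
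\end{remark}

\section{Obstruction to reconciliation}\label{sec:no}

\subsection{The orbit of greatest action}

\begin{lemma}\label{lem:psi}
A reconciled $(p,q)$-torus contains an ordered orbit $x$ along which there is a $2\pi q$-periodic function $\psi>0$, with $\max\psi=1$, such that
\begin{equation}\label{psi}
\psi''+Q\psi=\frac{\kappa}{\psi},\qquad 0\le\kappa\le\frac{\pi}{q}\,\|V_{\theta\theta\theta}\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ attain its maximum at $s_0$. Then $\nu(s_0)=0$, so $x=\vartheta(s_0,\cdot)$ is an orbit. It is ordered because its translates belong to the family. By Eq.~\eqref{R}, the quotient $u=(\vartheta(s,\cdot)-x)/(s-s_0)$ satisfies
\[
u''+\tilde Qu=-\frac{\nu(s)}{s-s_0}\,\frac1{\vartheta_s}.
\]
As $s\to s_0$ we have $\tilde Q\to Q$ and $u\to\psi\equiv\vartheta_s(s_0,\cdot)$ uniformly. Integration over a period shows that $-\nu(s)/(s-s_0)$ has a limit $\kappa$, and $\kappa\ge0$ because $s_0$ is a maximum. The limiting equation is that in \eqref{psi}. Rescaling $\psi$, and $\kappa$ with it, gives $\max\psi=1$.

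Now choose integers with $jp-mq=1$, and let $d=x(t+2\pi j)-2\pi m-x(t)$. This periodic function has mean $2\pi/q$, so it is positive. It solves $d''+\tilde Qd=0$ with $|\tilde Q-Q|\le\frac12\|V_{\theta\theta\theta}\|_\infty d$. Integrating over a period,
\[
\int(\psi'^2-\tilde Q\psi^2)=\int\Big(\psi'-\frac{d'}{d}\psi\Big)^2\ge0,
\qquad \int(\psi'^2-Q\psi^2)=-2\pi q\kappa .
\]
Hence $2\pi q\kappa\le\int(Q-\tilde Q)\psi^2\le2\pi^2\|V_{\theta\theta\theta}\|_\infty$.
\end{proof}

For large $q$, therefore, $\psi$ is nearly a Jacobi field, except that it is reflected when it approaches zero.

\begin{proposition}\label{prop:jacobi}
Suppose reconciled tori exist for distinct rationals $p_n/q_n\to\omega$. Then some ordered orbit $x$ with rotation number $\omega$ has a nonzero Jacobi field that is bounded on $\R$. If $\omega=p/q$ and $x$ is $(p,q)$-periodic, then $x$ also has a positive Jacobi field.
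\end{proposition}

\begin{proof}
Take $x_n,\psi_n,\kappa_n$ from Lemma~\ref{lem:psi}. Since $q_n\to\infty$, we have $\kappa_n\to0$. Translate so that $x_n(0)\in[0,2\pi]$ and $\psi_n(t_n)=1$ for some $t_n\in[0,2\pi]$. Along a subsequence, $t_n\to t_*$ and $x_n$ converges to an ordered orbit $x$ of rotation number $\omega$.

From $0<\psi_n\le1$ and $\psi_n''\ge-\Lambda$ we get $|\psi_n'|\le\sqrt{2\Lambda}$. Integrating Eq.~\eqref{psi} then bounds $\int\kappa_n/\psi_n$ uniformly on each bounded interval. Since $|\log\psi_n|\le2\psi_n^{-1/2}$, the Schwarz inequality gives $\kappa_n\log\psi_n\to0$ in $L^1_{\rm loc}$.

The vector $Z=(\psi_n^2,\ \psi_n\psi_n',\ \psi_n'^2-2\kappa_n\log\psi_n)$ satisfies
\[
Z_1'=2Z_2,\qquad Z_2'=Z_3-Q_nZ_1+\kappa_n(1+2\log\psi_n),\qquad Z_3'=-2Q_nZ_2,
\]
with $Z(t_n)=(1,0,0)$. By Gronwall's inequality it converges locally uniformly to the solution of the homogeneous system with coefficient $Q$. That solution is $(y^2,yy',y'^2)$, where $y$ is the Jacobi field with $y(t_*)=1$ and $y'(t_*)=0$. Thus $y^2=\lim\psi_n^2\le1$.

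For the last statement, apply (P) to $x_n(t)$ and $x_n(t+2\pi q)-2\pi p$.
\end{proof}

\subsection{Generic potentials}

Let $X$ be any separable Banach space of smooth functions on $\T$ that contains the trigonometric polynomials and whose norm dominates the $C^4$ norm. For example, $X$ may consist of the analytic potentials whose Fourier coefficients satisfy $\sum|V_{mn}|e^{|m|+|n|}<\infty$.

\begin{theorem}\label{thm:no}
For every $V$ in a residual subset of $X$, each rational number has a neighborhood containing no other rational for which a reconciled torus exists. In particular, the rotation numbers of reconciled tori form a discrete, nowhere dense set.
\end{theorem}

\begin{proof}
Fix $p/q$. Call a $(p,q)$-periodic orbit an \emph{X-orbit} if its Floquet multipliers are positive and different from $1$. Consider two conditions:
\begin{itemize}
\item[(a)] no $(p,q)$-periodic orbit has multiplier $1$;
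\item[(b)] no orbit connecting two distinct X-orbits, in the covering plane, has a nonzero bounded Jacobi field.
\end{itemize}

These conditions exclude the orbit $x$ of Proposition~\ref{prop:jacobi} with $\omega=p/q$. Indeed, a periodic orbit with a positive Jacobi field has positive multipliers. By (a) it is an X-orbit, and so has no nonzero bounded Jacobi field. If $x$ is not periodic, the translates $x(t+2\pi qj)-2\pi pj$ are strictly monotone in $j$, and bounded by Eq.~\eqref{order}. As $j\to\pm\infty$ they converge to distinct periodic orbits $x_\pm$. These are X-orbits by (P) and (a), and then (b) applies.

It remains to show that (a) and (b) are generic, since there are only countably many rationals. This is a Kupka--Smale argument, which we give because only the potential may be varied. We apply the Sard--Smale theorem \cite{Smale} to $\mathcal F(x,V)=x''+V_\theta(x,t)$.

For (a), let $x$ range over the $C^2$ $(p,q)$-periodic paths. Then $\mathcal F$ is $C^1$, and $\partial_x\mathcal F=\d^2/\d t^2+Q$ is Fredholm of index zero. Its cokernel consists of the periodic Jacobi fields $y$. The full derivative is onto at a zero provided that, for each such $y\neq0$, some $U\in X$ has
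\begin{equation}\label{pair}
\int y(t)\,U_\theta(x(t),t)\,\d t\ne0 .
\end{equation}
Translates of $x$ that differ from $x$ meet it only at isolated times. Since $p,q$ are coprime, the projected orbit in $\T$ therefore has a point, with $y\ne0$, whose neighborhood it traverses just once per period. A bump function supported there satisfies Eq.~\eqref{pair}, and so does a trigonometric polynomial $C^1$-close to it. Thus (a) is dense. It is also open, because the periodic orbits form a compact set modulo translations.

Cover the set where (a) holds by countably many balls, on each of which the X-orbits continue as functions of $V$. For each pair $x_\pm$ of them let $x=x_0+u$. Here $u\in H^2(\R)$, and $x_0$ is a cutoff interpolation equal to $x_-$ for $t\le-1$ and to $x_+$ for $t\ge1$. Then $\mathcal F$ is a $C^1$ map into $L^2(\R)$, and its zeros are the connecting orbits.

Hyperbolicity at both ends makes the self-adjoint operator $\d^2/\d t^2+Q$ Fredholm \cite{Palmer}. Its kernel consists of the bounded Jacobi fields, which decay exponentially. The variation of $x_0$ with $V$ pairs to zero with these, so surjectivity again reduces to Eq.~\eqref{pair}, now integrated over $\R$.

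The translates of $x$ accumulate only on those of $x_\pm$. Outside a countable set of times, $x$ meets no translate of $x_\pm$ and no other translate of itself. The same bump function argument therefore applies, and (b) holds on a residual subset of each ball.
\end{proof}

\begin{remark}[Scope]
A residual set contains arbitrarily small potentials. There is no conflict with the expansions of Refs.~\cite{HD09,DHG10}, which hold $p/q$ fixed as the perturbation tends to zero. The theorem concerns changes of angle, with both constructions carried out in the new angle. It does not cover general canonical transformations.
\end{remark}

\subsection{A particle in two waves}

The obstruction is present in the nonintegrable example of Ref.~\cite{DHG12},
\[
V=-\epsilon(1-\delta)\cos(2\theta-t)-\epsilon\delta\cos(3\theta-t).
\]

\begin{proposition}
Let $\epsilon>0$ and $\epsilon\ne1/8$. For every sufficiently small $\delta\ne0$ there is a neighborhood of $1/2$ in which no rational other than $1/2$ has a reconciled torus.
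\end{proposition}

\begin{proof}
At $\delta=0$ the phase $\phi=2\theta-t$ obeys $\phi''+4\epsilon\sin\phi=0$. The only $4\pi$-periodic solutions with a positive Jacobi field are the saddles, since the center and the librations have oscillating Jacobi fields. By Eq.~\eqref{ric}, having a positive Jacobi field is preserved in limits. So for small $\delta$ the only $(1,2)$-periodic orbits with this property are the continued saddles. They are hyperbolic and are translates of one another.

Suppose the assertion fails along a sequence $\delta\to0$. The orbits given by Proposition~\ref{prop:jacobi} then connect two saddles. These saddles are adjacent, because an ordered orbit cannot cross a limit of its translates. Translate each orbit so that it crosses $\phi=0$ during $[0,4\pi]$.

A limit of these orbits is a bounded pendulum solution through $\phi=0$, monotone under $t\mapsto t+4\pi$. By (P) it is not $4\pi$-periodic, so it is a separatrix $\phi_0(t-t_0)$, where $\phi_0(0)=0$. Monotonicity makes the convergence uniform on $\R$.

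Up to a nonzero factor, the Melnikov function is
\[
\int_{\R}\phi_0'(t-t_0)\sin\big(\tfrac32\phi_0(t-t_0)+\tfrac12t\big)\,\d t=A\sin\tfrac12t_0 .
\]
On the two separatrices $e^{i\phi_0/2}=\operatorname{sech}u\pm i\tanh u$, with $u=2\sqrt\epsilon\,t$. Shifting the contour by $2\pi i$ in $u$ picks up one pole and gives
\[
|A|=\frac{4\pi\lambda}{3}\,\frac{|2\lambda^2-1|\,e^{\mp\pi\lambda/2}}{\sinh\pi\lambda},\qquad \lambda=\frac1{4\sqrt\epsilon}.
\]
For $\epsilon\ne1/8$ all zeros of the Melnikov function are therefore simple. By Melnikov's theorem \cite{Palmer}, connections uniformly close to a separatrix are then transverse for small $\delta\neq0$. They have no nonzero bounded Jacobi field, which is a contradiction.
\end{proof}

\section{Approximately reconciled foliations}\label{sec:smooth}

\subsection{Variational principle}

Fix $k\ge1$ and $c\in\R$. For a periodic function $G$ of mean zero, define $\rho$ and $K$ by Eqs.~\eqref{G}. Following Evans \cite{Evans}, we minimize the strictly convex functional
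\begin{equation}\label{Evans}
\iint e^{kK}.
\end{equation}
With $\sigma=e^{kK}$, the Euler--Lagrange equation is $\sigma_t+(\rho\sigma)_\theta=0$. Thus
\begin{equation}\label{Uk}
\rho_t+\rho\rho_\theta=f\equiv K_\theta-V_\theta,\qquad K_t+\rho K_\theta=-\rho_\theta/k,
\end{equation}
which is a regularization of Eqs.~\eqref{U}. Equivalently,
\begin{equation}\label{ell}
G_{tt}+2\rho G_{\theta t}+(\rho^2+k^{-1})G_{\theta\theta}+V_t+\rho V_\theta=0 .
\end{equation}

\begin{proposition}\label{prop:k}
There is a unique smooth minimizer $G=G_k^c$, and it depends smoothly on $c$. Moreover:
\begin{itemize}
\item[(i)] $|\rho-c|\le2+2\pi\|V_\theta\|_\infty$;
\item[(ii)] $\partial\rho/\partial c>0$ everywhere;
\item[(iii)] $\|K_\theta\|_2^2+k^{-1}\|\rho_\theta\|_2^2=\iint K_\theta V_\theta$.
\end{itemize}
\end{proposition}

Existence and smooth dependence are in Ref.~\cite{SM}, where a gradient bound is obtained by doubling variables. We include a proof adapted to the present setting.

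\begin{proof}
\emph{(i) as an a priori bound.} Given a smooth solution, label the integral curves $\vartheta(s,t)$ of $\dot\theta=\rho$ using the closed form $\d s=\sigma(\d\theta-\rho\,\d t)$. Then $\vartheta_s=e^{-kK}$, and Eqs.~\eqref{Uk} give
\begin{equation}\label{lag}
\vartheta_{tt}+\frac{\vartheta_{ss}}{k\vartheta_s^2}+V_\theta(\vartheta,t)=0 .
\end{equation}
Let $\omega_k$ be the rotation number of this flow, and let $B>\|V_\theta\|_\infty$. For $0\le h\le2\pi$ consider
\[
\vartheta(s,t+h)-\vartheta(s,t)-(\omega_k+1+\pi B)h+\tfrac12Bh^2 .
\]
This is a function on $\T\times[0,2\pi]$. It vanishes at $h=0$, and is nonpositive at $h=2\pi$ because Eq.~\eqref{order} holds for $\vartheta$.

Suppose it has a positive maximum, and regard $s$, $t$ and $t'=t+h$ as independent. At the maximum, $\vartheta_s$ has the same value at $t$ and $t'$, and
\[
\vartheta_{ss}(s,t')\le\vartheta_{ss}(s,t),\qquad \vartheta_{tt}(s,t')\le-B,\qquad\vartheta_{tt}(s,t)\ge B .
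\]
Subtracting Eq.~\eqref{lag} at the two points gives $0\le-2B+2\|V_\theta\|_\infty$, which is false. Letting $h\to0$ we find $\rho\le\omega_k+1+\pi B$, and symmetrically $\rho\ge\omega_k-1-\pi B$. Since $c$ is the mean of $\rho$, (i) follows.

\emph{Existence.} Continue the solution $G=0$ along the potentials $\tau V$, $0\le\tau\le1$. The linearization of the Euler--Lagrange equation is symmetric, with quadratic form
\[
\iint\sigma\,[\,k(u_t+\rho u_\theta)^2+u_\theta^2\,].
\]
It is therefore invertible between H\"older spaces of mean-zero functions. This gives openness in $\tau$ and smoothness in $c$.

By (i), Eq.~\eqref{ell} is uniformly elliptic for fixed $k$, with bounded inhomogeneous term. In two dimensions this implies $|D^2G|^2\le C(1-\det D^2G)$. The determinant integrates to zero, so $G$ is bounded in $H^2$ and hence in $C^0$. The planar $C^{1,\gamma}$ estimate \cite[Theorem~12.4]{GT} and the Schauder estimates then bound all derivatives, which gives closedness. By convexity the solution is the unique minimizer, even among Lipschitz functions.

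\emph{(ii).} Put $b=2\rho_t+2\rho\rho_\theta+V_\theta$ and
\begin{equation}\label{L}
\mathcal L=\partial_t^2+2\rho\,\partial_\theta\partial_t+(\rho^2+k^{-1})\partial_\theta^2+b\,\partial_\theta .
\end{equation}
Differentiating Eq.~\eqref{ell} in $c$ gives $\mathcal L(\theta+\partial_cG)=0$. Differentiating once more in $\theta$, we find that $w=\partial_c\rho$ solves
\[
w_{tt}+\big[2\rho w_t+(\rho^2+k^{-1})w_\theta+bw\big]_\theta=0 .
\]
The adjoint of this operator is elliptic and has no zeroth-order term. So this is the stationary Fokker--Planck equation of a nondegenerate diffusion on $\T$. By the Krein--Rutman theorem and the strong maximum principle, its solutions are the multiples of one strictly positive function. Since $w$ has mean $1$, it is positive.

\emph{(iii).} The Jacobian of $(\rho,K)$ has zero integral, so
\[
0=\iint\big[\rho_\theta(K_t+\rho K_\theta)-K_\theta(\rho_t+\rho\rho_\theta)\big].
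\]
Substitute Eqs.~\eqref{Uk}.
\end{proof}

From (iii) and the Schwarz inequality,
\begin{equation}\label{L2}
\|K_\theta\|_2\le\|V_\theta\|_2,\qquad \|K_t+\rho K_\theta\|_2\le\frac{\|V_\theta\|_2}{2\sqrt k}.
\end{equation}

\begin{remark}[Global coordinates]
By (i) and (ii), the tori $I=\rho_k^c$ foliate phase space. The generating function $J\theta+G_k^J(\theta,t)$ thus defines a global canonical diffeomorphism, connected to the identity, in which they are the surfaces $J=\mathrm{const}$. Coordinates of this kind were the stated motivation of Ref.~\cite{DHG12}. By Eq.~\eqref{L2}, all these tori satisfy Eqs.~\eqref{U} up to an $L^2$ error $O(k^{-1/2})$. Part (ii) is related to the univalence theorem of Alessandrini and Nesi \cite{AN}.
\end{remark}

\subsection{Estimates independent of $k$}

The first estimate uses an increment identity for the forced Burgers equation, of the type in Ref.~\cite{GJO}.

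\begin{lemma}\label{lem:inc}
The increment $Y=\rho(\theta+h,t)-\rho(\theta,t)$ satisfies $\|Y\|_4^2\le12|h|\,\|V_\theta\|_2$.
\end{lemma}

\begin{proof}
Let $\Delta f$ be the corresponding increment of $f$. Then $Y_t+\rho Y_\theta+YY_h=\Delta f$ and $\rho_\theta=Y_h-Y_\theta$. Multiplying by $3Y^2$ and integrating by parts gives $2\iint Y^3Y_h=3\iint Y^2\Delta f$. Hence $N(h)=\iint Y^4$ satisfies $|N'|\le12\|f\|_2N^{1/2}$. Now use $N(0)=0$ and $\|f\|_2\le2\|V_\theta\|_2$.
\end{proof}

The next estimate has counterparts for planar $\infty$-harmonic functions \cite{Savin,Xu}. The proof below works directly with Eqs.~\eqref{Uk}.

\begin{lemma}\label{lem:equi}
For $k\ge1$ and $c$ in a bounded set, the functions $\rho$ and $K$ are uniformly bounded and equicontinuous on $\T$, and $K$ is bounded in $H^1$.
\end{lemma}

\begin{proof}
Part (i) of Proposition~\ref{prop:k} and Eq.~\eqref{L2} bound $\rho$, the mean of $K$, and $\|\nabla K\|_2$. Differentiating Eq.~\eqref{ell} in $\theta$ and in $t$ gives $|\mathcal L\rho|,|\mathcal LG_t|\le2M$, with $M$ independent of $k$. Since $\mathcal L(t-t_0)^2=2$, the maximum principle yields
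\begin{equation}\label{mp}
\sup_\Omega u\le\sup_{\partial\Omega}u+MR^2\qquad(u=\pm\rho,\ \pm G_t)
\end{equation}
for every open set $\Omega$ contained in a disc of radius $R$.

\emph{Equicontinuity of $\rho$.} Let $B_R$ denote discs about a given point, which we take as the origin. Fix $a>0$, and then $r_0\le1$ with $Mr_0^2<a$. Suppose the oscillation of $\rho$ on $B_r$ exceeds $8a$. We show that $r$ is bounded below. The constants that follow depend only on $a$ and on the uniform bounds.

Choose $m$ and $z_\pm\in B_r$ with $\pm(\rho(z_\pm)-m)\ge4a$. By Eq.~\eqref{mp}, the component of $\{\pm(\rho-m)>3a\}$ containing $z_\pm$ reaches $\partial B_{r_0}$. So for $2r\le R'<r_0$ there is a path $\Gamma_\pm$ in $\overline{B_{R'}}$, from $z_\pm$ to $\partial B_{R'}$, on which $\pm(\rho-m)>3a$.

Identify the line $\theta=x+\xi t$ with the pair $(\xi,x)$. Let $\mathcal S_\pm$ be the set of lines that meet $\Gamma_\pm$ and have $a\le\pm(\xi-m)\le3a$. The displacement $(\Delta\theta,\Delta t)$ between the ends of $\Gamma_\pm$ has length at least $R'/2$. For given $\xi$, the admissible $x$ include an interval of length $|\Delta\theta-\xi\Delta t|$. Integration in $\xi$ shows that each $\mathcal S_\pm$ has area at least $c_1R'$, with $c_1>0$.

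A line in $\mathcal S_+$ and a line in $\mathcal S_-$ differ in slope by at least $2a$. They therefore intersect inside $B_R$, where $R=C_1R'$ with $C_1>1$.

Consider the map $\Phi(\theta,t)=(\rho,\theta-\rho t)$. If a line is not in $\Phi(B_R)$, then $\rho-\xi$ has no zero on its chord in $B_R$. Thus $\rho>m+a$ on that chord if the line is in $\mathcal S_+$, and $\rho<m-a$ if it is in $\mathcal S_-$. Both cannot hold at a point of intersection. Hence $\Phi(B_R)$ contains all of $\mathcal S_+$ or all of $\mathcal S_-$.

The Jacobian of $\Phi$ is $-(\rho_t+\rho\rho_\theta)=-f$. Consequently
\[
\int_{B_R}|f|\ge c_2R\qquad\text{for }r_1\le R\le r_0,
\]
where $c_2=c_1/C_1$ and $r_1=2C_1r$. If $r_1<r_0$, integrate against $\d R/R^2$ and put $\ell=\log(r_0/r_1)$:
\[
c_2\ell\le\int_{B_{r_0}}\frac{|f(z)|}{\max(|z|,r_1)}\,\d z\le\|f\|_2\sqrt{\pi+2\pi\ell}.
\]
This bounds $\ell$, and hence bounds $r$ from below.

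\emph{Equicontinuity of $K$.} By the $H^1$ bound and the Courant--Lebesgue lemma, there is $R\in(r,\sqrt r)$ such that the oscillation of $K$ on $\partial B_R$ is at most $C|\log r|^{-1/2}$. Then $G_t=K-\frac12\rho^2-V$ has uniformly small oscillation on this circle. By Eq.~\eqref{mp} it has small oscillation on the disc, and therefore so does $K$. Since its mean is bounded, $K$ is uniformly bounded.
\end{proof}

\section{Unified tori}\label{sec:yes}

We recall the facts needed from Aubry--Mather theory. Mather's function is
\[
\alpha(c)=-\min_\mu\int(L-c\dot\theta)\,\d\mu,
\]
where $\mu$ ranges over the invariant probability measures. The supports of the minimizing measures make up the \emph{Mather set} of class $c$ \cite{Mather91}.

In one degree of freedom $\alpha$ is $C^1$, and the minimizing measures have rotation number $\omega(c)=\alpha'(c)$. This nondecreasing function takes every real value, and takes each irrational value exactly once \cite{Mather90,Senn}. When $\omega(c)=p/q$, the Mather set consists of the action-minimizing $(p,q)$-periodic orbits. Finally, there is a Lipschitz function $u$ on $\T$ with $u_t+H(c+u_\theta,\theta,t)=\alpha(c)$ almost everywhere \cite{CIS}.

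By an \emph{invariant torus} we mean an invariant graph of a continuous function on $\T$.

\begin{theorem}\label{thm:yes}
For every $V\in C^\infty(\T)$ there is a family of unified tori $I=\rho^c(\theta,t)$, one of each class $c\in\R$, with the following properties.
\begin{itemize}
\item[(i)] The function $\rho^c(\theta,t)$ is continuous in $(c,\theta,t)$ and nondecreasing in $c$. Every point of phase space lies on one of the tori.
\item[(ii)] The torus of class $c$ contains the Mather set of class $c$. We call $\omega(c)$ its rotation number.
\item[(iii)] The quadratic flux is a continuous function of $c$, and
\begin{equation}\label{flux}
\varphi_2(c)=-\frac12\iint K^c\,V_{\theta\theta}\le\frac12\|V_\theta\|_2^2 .
\end{equation}
\item[(iv)] Let $\omega(c)$ be irrational. Then $\varphi_2(c)=0$ if and only if there is an invariant torus with rotation number $\omega(c)$. In that case the invariant torus is $I=\rho^c$.
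\item[(v)] If $\omega(c_n)\to\omega(c)$ and the limit is irrational, then $\rho^{c_n}\to\rho^c$ uniformly and $\varphi_2(c_n)\to\varphi_2(c)$.
\end{itemize}
\end{theorem}

In particular, take any sequence of rationals converging to an irrational $\omega$. The quadratic fluxes of the corresponding tori converge, and the limit is zero exactly when the invariant torus of rotation number $\omega$ exists. The proof occupies the rest of this section.

\subsection{Passage to the limit}

For $c<c'$, the difference $\rho_k^{c'}-\rho_k^c$ is positive and has mean $c'-c$. By Lemma~\ref{lem:equi} it is therefore uniformly small when $c'-c$ is small. So the functions $\rho_k$ are locally equicontinuous in $(c,\theta,t)$. Along a subsequence $k\to\infty$ they converge locally uniformly to a function $\rho^c$, which is nondecreasing in $c$. Since $\rho^c-c$ is bounded, the graphs fill phase space.

For fixed $c$, the functions $K_k^c$ are precompact in $C^0$ and bounded in $H^1$. By Eq.~\eqref{L2}, any limit point solves Eqs.~\eqref{U} with $\rho=\rho^c$, and it has the correct normalization. These conditions determine it, so $K_k^c\to K^c$ uniformly and weakly in $H^1$. The same compactness and uniqueness argument shows that $c\mapsto K^c$ is continuous into $C^0$. This proves existence and (i).

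Using the Lipschitz function $u$ as a competitor in Eq.~\eqref{Evans} gives
\[
\iint e^{kK_k^c}\le4\pi^2e^{k\alpha(c)} .
\]
Uniform convergence then implies $K^c\le\alpha(c)$. Now integrate Eq.~\eqref{square} against a minimizing measure $\mu$. The term $G_t+vG_\theta$ drops out by invariance, leaving
\[
\frac12\int(v-\rho^c)^2\,\d\mu=\int\big(K^c-\alpha(c)\big)\,\d\mu\le0 .
\]
Thus $v=\rho^c$ on the support of $\mu$, which proves (ii).

\subsection{Quadratic flux}

Weak convergence in Proposition~\ref{prop:k}(iii) gives only $\|K_\theta\|_2^2\le\iint K_\theta V_\theta$. This is the analogue of the determinant inequality of Koch, Zhang and Zhou \cite{KZZ}. Continuity of the flux will follow from equality, which we prove by a commutator argument like that of Constantin, E and Titi \cite{CET}.

Write $g=K_\theta$ and $f=g-V_\theta$. Let a bar denote convolution in $\theta$ with a smooth mollifier $\chi_\eta$ supported in $[-\eta,\eta]$. Then
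\[
\bar\rho_t=\bar f-\tfrac12(\overline{\rho^2})_\theta,\qquad \bar K_t=-\overline{\rho g}.
\]
Both $\bar\rho$ and $\bar K$ are in $H^1$, so $\iint\bar K_\theta\bar\rho_t=\iint\bar K_t\bar\rho_\theta$. With $P=\frac12(\overline{\rho^2}-\bar\rho^2)$, this becomes
\begin{equation}\label{comm}
\iint\bar g\bar f=\iint\bar g\,P_\theta-\iint\bar\rho_\theta\,(\overline{\rho g}-\bar\rho\bar g).
\end{equation}

Put $\rho^{(h)}=\rho(\theta-h,t)-\bar\rho(\theta,t)$, and define $g^{(h)}$ in the same way. Then
\[
P_\theta=\frac12\int\chi_\eta'(h)\,(\rho^{(h)})^2\,\d h,\qquad
\overline{\rho g}-\bar\rho\bar g=\int\chi_\eta(h)\,\rho^{(h)}g^{(h)}\,\d h .
\]
Lemma~\ref{lem:inc} passes to the uniform limit. It gives $\|\rho^{(h)}\|_4\le C\eta^{1/2}$ for $|h|\le\eta$, and $\|\bar\rho_\theta\|_4\le C\eta^{-1/2}$.

It follows that $P_\theta$ is bounded in $L^2$. Since $P\to0$ uniformly as $\eta\to0$, $P_\theta$ tends weakly to zero. Also $\bar g\to g$ strongly, so the first term on the right of Eq.~\eqref{comm} tends to zero. By H\"older's inequality the second term is at most $C\sup_{|h|\le\eta}\|g^{(h)}\|_2$, which also tends to zero.

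Hence $\iint gf=0$, that is,
\[
2\varphi_2=\|K_\theta\|_2^2=\iint K_\theta V_\theta=-\iint KV_{\theta\theta}.
\]
Together with the Schwarz inequality and the continuity of $c\mapsto K^c$, this proves (iii).

Under the hypothesis of (v) we have $c_n\to c$, because the monotone function $\omega(\cdot)$ takes an irrational value only once. So (v) follows from (i) and (iii).

\begin{remark}[Approximation and transport]
The identity just proved, with Proposition~\ref{prop:k}(iii), shows that $(K_k^c)_\theta\to K^c_\theta$ strongly in $L^2$ along the chosen subsequence. Thus $\varphi_2(c)$ is the limit of the quadratic fluxes of smooth tori obtained by convex minimization. The area carried across such a torus in one direction during one period is at most $\frac12\iint|K_\theta|\le\pi\sqrt{2\varphi_2}$. The bound $\pi\sqrt{2\varphi_2}$ passes to the limit, so the quadratic flux also controls transport after breakup.
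\end{remark}

\subsection{Criterion for invariant tori}

It remains to prove (iv). If $\varphi_2(c)=0$, Eqs.~\eqref{U} make $K$ constant. By Eq.~\eqref{square}, every solution of $\dot\theta=\rho^c$ then minimizes the action between its endpoints, and so is an orbit. Peano's theorem gives such a solution through each point, so the torus is invariant. Its rotation number is $\omega(c)$ by (ii).

Conversely, let $I=\rho^*$ be an invariant torus with irrational rotation number $\omega(c)$. Distinct orbits on it never meet in the $\theta,t$ plane, so $\rho^*$ is Lipschitz by Eq.~\eqref{ric}. It therefore solves Eqs.~\eqref{U} with a constant $K^*$. Let $c^*$ be its class, and let $G^*$ be given by Eqs.~\eqref{G}.

Integrating Eq.~\eqref{square} for this torus shows that its invariant measures are minimizing for the class $c^*$, and that $K^*=\alpha(c^*)$. Hence $\omega(c^*)=\omega(c)$, and so $c^*=c$. Along any orbit on the invariant torus,
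\[
\frac{\d}{\d t}(G^c-G^*)=K^c-\alpha(c)-\tfrac12(\rho^c-\rho^*)^2\le0 .
\]

The return map of this torus is a circle homeomorphism with irrational rotation number. The flow therefore has a unique minimal set, which is the forward and backward limit set of every orbit. A continuous function that is monotone along orbits is constant on this set. It has the same limit at both ends of every orbit, and so is constant everywhere.

Thus $G^c-G^*$ is constant, $\rho^c=\rho^*$ and $\varphi_2(c)=0$. This completes the proof of Theorem~\ref{thm:yes}. \qed

\section{Conclusion}

For the Hamiltonians \eqref{H}, ghost and QFMin tori cannot in general be reconciled by a differentiable change of angle. The obstruction comes from transverse heteroclinic connections, and so appears at arbitrarily weak nonlinearity. The equations expressing reconciliation nevertheless always have continuous solutions. These form a nested family with all rotation numbers, and their quadratic flux gives an exact test for irrational invariant tori.

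The following points are not settled here:
\begin{itemize}
\item The tori of Theorem~\ref{thm:yes} do not cross, but they may touch, as they must on a periodic orbit shared by several Mather sets. We have not claimed that they are the only unified tori.
\item When a smooth reconciled torus exists, is it a member of this family? More generally, does some member contain a whole minimax orbit of each island chain?
\item Does Theorem~\ref{thm:yes} extend to all Hamiltonians satisfying the twist condition?
\item Can canonical transformations more general than a change of angle avoid the obstruction of Theorem~\ref{thm:no}?
\end{itemize}

\end{document}
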